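\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{On support curves and local hulls of Levi-flat hypervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the local hulls of a singular real-analytic Levi-flat hypersurface $H\subset\C^n$ are neighborhoods of a point $p$. For an irreducible germ with defining function $\rho$, this happens if and only if $\rho(z,\bar z)/\rho(z,\bar p)$ is unbounded at $p$, a condition strictly weaker than Segre-degeneracy. The same condition characterizes filling by attached discs and holomorphic extension to a fixed neighborhood. We also decide when support curves exist. The equivalence of Segre-degeneracy with one-sided and two-sided support, stated by Lebl and Mernik, is false in general, and we prove it when the leaves of $H$ do not cross. Finally, the top-dimensional part of $H$ is locally polynomially convex if and only if $H$ is Segre-nondegenerate and its leaves do not cross.
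\end{abstract}

\maketitle

\section{Introduction}

A nonsingular real-analytic hypersurface in $\C^n$ is Levi-flat if it is given by $\Im z_1=0$ in suitable local coordinates. Such a hypersurface is locally polynomially convex, and no holomorphic curve meets it in an isolated point. Both properties can fail at a singularity. The cone $|x|=|y|$ in $\C^2$ meets each coordinate axis only at the origin, and translates of the axes cut out attached discs that fill a neighborhood of the origin.

Now consider the parabolas
\begin{equation}\label{eq:parabolas}
y=tx+x^2/t,\qquad t\in\R\setminus\{0\}.
\end{equation}
They sweep out a Levi-flat hypersurface, on which $|x|^4(\Im x)^2+\Im(y\bar x)\Im(y\bar x^2)=0$. As for the cone, all of these leaves pass through the origin. The parameters of the two complex parabolas through $(x,y)$ have product $x$. Along a holomorphic curve through the origin, one of them therefore tends to $0$, and by the open mapping theorem it takes real values. So no curve meets this hypersurface only at the origin. We will see that attached discs fill a neighborhood all the same.

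Throughout, $n\ge2$. A \emph{Levi-flat hypervariety} at $p$ is a germ $H$ of a real-analytic subvariety of $\C^n$ whose irreducible components $H_i$ all have dimension $2n-1$, and whose set $H^*$ of regular points of that dimension is Levi-flat. Let $\rho_i$ generate the ideal of $H_i$ at $p$, and let $\rho=\prod\rho_i$. Then $H$ is \emph{Segre-degenerate} at $p$ if $\rho(z,\bar p)\equiv0$. Following \cite{LM}, a \emph{support curve} is a germ of a holomorphic curve that meets $H$ only at $p$, and $H$ is \emph{curve-supported} if one exists. It is \emph{curve-supported from two sides} if, for some neighborhood $U$ of $p$, two support curves with $p$ removed lie in different components of $U\setminus H$.

The local theory begins with Burns--Gong \cite{BG}. Extension of the Levi foliation was studied by Brunella \cite{Br}, Cerveau--Lins Neto \cite{CLN}, and Shafikov--Sukhov \cite{SS15}. Pinchuk--Shafikov--Sukhov \cite{PSS} proved that an irreducible $H$ is Segre-degenerate at $p$ if and only if $p$ is dicritical. Shafikov and Sukhov \cite{SS19} showed that an irreducible $\overline{H^*}$ is locally polynomially convex at a Segre-nondegenerate point where the Levi foliation extends without branching, and that the hulls of Brunella's branched example are neighborhoods. They also stated that local rational convexity fails at Segre-degenerate points. The main theorem of Lebl and Mernik \cite[Theorem 1.1]{LM} states that an irreducible $H$ is Segre-degenerate if and only if it is curve-supported, if and only if it is curve-supported from two sides. They deduce that the hulls at a Segre-degenerate point are neighborhoods and that holomorphic functions extend to a fixed neighborhood.

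The example \eqref{eq:parabolas} contradicts that theorem. It also contradicts the construction of a support curve used for the degenerate case in \cite{SS19}; see Remark~\ref{rem:gap}. Two questions thus arise. When do support curves exist, and when are the hulls neighborhoods?

Call $q$ a \emph{crossing point} if $H$ contains $\{\Im T_1=0\}\cup\{\Im T_2=0\}$ for holomorphic germs $T_1,T_2$ vanishing at $q$ with $dT_1\wedge dT_2\ne0$ at $q$. We say $H$ is \emph{non-crossing} at $p$ if some neighborhood of $p$ has no crossing points. This holds, for instance, if the Levi foliation extends to a singular holomorphic foliation, or if the singular set has dimension less than $2n-2$.

\begin{thm}\label{thm:support}
Let $H$ be a Levi-flat hypervariety that is non-crossing at $p$. The following are equivalent:
\begin{enumerate}
\item $H$ is Segre-degenerate at $p$,
\item $H$ is curve-supported at $p$,
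\item $H$ is curve-supported from two sides at $p$, and
\item $\overline{H^*}$ is not locally polynomially convex at $p$.
\end{enumerate}
Without the non-crossing hypothesis, $(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(4)$ still hold, but $(1)\Rightarrow(2)$ and $(2)\Rightarrow(3)$ both fail for irreducible germs in $\C^2$.
\end{thm}

Proposition~\ref{prop:criterion} gives a necessary and sufficient condition for a support curve to exist on an arbitrary $H$.

The second question has an answer with no extra hypothesis. Call $H$ \emph{Segre-dominated} at $p$ if, for some constant $C$ and all $i$,
\[
|\rho_i(z,\bar z)|\le C\,|\rho_i(z,\bar p)|\qquad\text{for $z$ near $p$,}
\]
and the divisors of the germs $\rho_i(\cdot,\bar p)$ are proportional to one another. For irreducible $H$ only the inequality remains. A Segre-degenerate $H$ is never Segre-dominated. Our main result is the following.

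\begin{thm}\label{thm:hull}
Let $H$ be a Levi-flat hypervariety at $p$, and let $E$ be either $H$ or $\overline{H^*}$. The following are equivalent:
\begin{enumerate}
\item $H$ is not Segre-dominated at $p$,
\item the centers of arbitrarily small discs attached to $\overline{H^*}$ fill a neighborhood of $p$, in the sense of Definition~\ref{def:filled},
\item for every compact neighborhood $K\subset E$ of $p$ there is a ball $B$ about $p$ such that each function holomorphic near $K$ agrees near $p$ with a function holomorphic on $B$,
\item the rational hull of every such $K$ is a neighborhood of $p$ in $\C^n$,
\item the polynomial hull of every such $K$ is a neighborhood of $p$ in $\C^n$, and
\item the only holomorphic germ $g$ with $g(p)=0$ and $\Re g\ge0$ on $E$ is $g=0$.
\end{enumerate}
\end{thm}

In particular, the conclusions of \cite{LM} on discs, hulls, and extension are true at every Segre-degenerate point, even where there is no support curve. They also hold at many nondegenerate points. The same methods settle local convexity, including the branched nondegenerate case, for which \cite{SS19} gives one example. As in that paper, the statement concerns $\overline{H^*}$ and ignores lower-dimensional parts of $H$.

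\begin{thm}\label{thm:convex}
Let $H$ be a Levi-flat hypervariety at $p$. If $H$ is Segre-nondegenerate and non-crossing at $p$, then $\overline{H^*}\cap\overline B$ is polynomially convex for every small ball $B$ about $p$. Otherwise, the rational hull of every compact neighborhood of $p$ in $\overline{H^*}$ has interior points in $\C^n$.
\end{thm}

Section~\ref{s:prelim} fixes notation and recalls standard facts. Section~\ref{s:C2} contains the counterexamples. In Section~\ref{s:leaves} we arrange leaves in holomorphic families and derive two local models. These are used to construct support curves in Section~\ref{s:Cn}, to prove Theorem~\ref{thm:hull} in Section~\ref{s:discs}, and to prove Theorems~\ref{thm:convex} and~\ref{thm:support} in Section~\ref{s:convex}.

\section{Preliminaries}\label{s:prelim}

We take $p=0$ and shrink representatives of germs as needed. For a holomorphic $g$ we write $\bar g(w)=\overline{g(\bar w)}$. We use the basic properties of semianalytic sets, such as curve selection, local conic structure, and the \L ojasiewicz inequality (see, e.g., \cite{BM88}). We also use Hironaka's resolution of singularities and principalization of ideals for complex spaces (see \cite{BM97}).

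\subsection{Levi-flat hypersurfaces and Segre varieties}
Put $M=\overline{H^*}$; it is the set of points at which $H$ has dimension $2n-1$. The complexifications $\rho_i(z,w)$ are irreducible in $\C\{z,w\}$. The set $H^\circ=\{z\in H:d\rho\neq0\}$ is dense in $M$, and $\dim (H\setminus H^\circ)\le 2n-2$; see \cite{BG}. Near $q\in H^\circ$ we have $H=\{\Im T=0\}$ for a holomorphic submersion $T$. Hence, near $(q,\bar q)$,
\begin{equation}\label{eq:cartan}
\rho(z,w)=\text{unit}\cdot\bigl(T(z)-\bar T(w)\bigr).
\end{equation}
The Segre variety of $q$ is $\Sigma_q=\{z:\rho(z,\bar q)=0\}$.

Let $\Phi$ be a holomorphic map with $\det D\Phi\not\equiv0$. Then every $(2n-1)$-dimensional irreducible component of a germ of $\Phi^{-1}(H)$ is again a Levi-flat hypervariety. Indeed, $\Phi$ identifies it locally with $H^*$ at a dense set of its regular points of top dimension.

\begin{lemma}\label{lem:generic}
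Let $Z\subset\C^n$ be a real-analytic set of dimension at most $2n-2$. Let $(c,s)\mapsto\ell_c(s)\in\C^n$ be holomorphic for $s$ near $0\in\C$, and a submersion where $s\ne0$. Then for almost every $c$ we have $\ell_c(s)\notin Z$ for all small $s\ne0$.
\end{lemma}

\begin{proof}
The preimage of $Z$ in $\{s\ne0\}$ has real codimension at least $2$. So for almost every $c$, the real-analytic set $\{s:\ell_c(s)\in Z\}$ has dimension at most $0$ and is discrete.
\end{proof}

\subsection{Hulls and attached discs}
For compact $K$, the polynomial hull $\hat K$ consists of the points $z$ with $|P(z)|\le\max_K|P|$ for all polynomials $P$. The rational hull consists of the points $z$ with $P(z)\in P(K)$ for all $P$, and it lies in $\hat K$. See \cite{St}.

Let $\sA$ be the Banach algebra of functions holomorphic in $\D$ and of H\"older class $C^{1/2}$ on $\overline\D$. A \emph{disc} is an element $A\in\sA^n$, its \emph{center} is $A(0)$, and it is \emph{attached} to any set containing $A(\partial\D)$. By Privalov's theorem there is a bounded linear operator $\sS\colon C^{1/2}(\partial\D,\R)\to\sA$ with $\Im\sS\varphi=\varphi$ on $\partial\D$.

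\begin{defn}\label{def:filled}
$H$ is \emph{disc-filled} at $p$ if for every neighborhood $U$ of $p$ there are a ball $B$ about $p$ and a real-analytic map $B\ni v\mapsto A_v\in\sA^n$ with the following properties. Each $A_v$ has center $v$ and is attached to $M\cap U$, and $A_p$ is joined to the constant disc by a path of discs with center $p$ attached to $M\cap U$.
\end{defn}

\section{Support Curves in \texorpdfstring{$\C^2$}{C2}}\label{s:C2}

Both counterexamples come from one construction.

\begin{lemma}\label{lem:orbit}
Let $t\cdot(x,y)=(t^kx,t^ly)$ with integers $k,l\geq1$. Let $C\subset\C^2$ be an irreducible algebraic curve through $0$ such that infinitely many of the curves $t\cdot C$, $t\in\R\setminus\{0\}$, are distinct, and let $S$ be their union. The smallest real-analytic germ $H$ at $0$ containing $S$ is an irreducible, Segre-degenerate Levi-flat hypervariety.
\end{lemma}

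\begin{proof}
Expand a real-analytic germ as $\varphi=\sum\varphi_j$ in weighted homogeneous polynomials, so that $\varphi(t\cdot c)=\sum t^j\varphi_j(c)$ for small real $t$. Then $\varphi$ vanishes on $S$ near $0$ if and only if it is in the kernel of the homomorphism $\varphi\mapsto\sum t^j\varphi_j|_C$. Restrictions of real polynomials to $C$ form an integral domain, because the regular part of $C$ is connected. So the kernel is prime and $H$ is irreducible.

The set $S$ is semialgebraic of dimension $3$ and invariant under the action, so $\dim H=3$. The bordered Levi determinant of $\rho$ vanishes on $S$, which is a union of complex curves in $H$. It therefore vanishes on $H$, and $H$ is Levi-flat. Finally, if $\alpha$ is a holomorphic curve in $H$ with $\alpha(0)=0$, then $\rho(\alpha(s),\bar\alpha(s'))\equiv0$, and so $\rho(\alpha(s),0)\equiv0$. There are infinitely many such curves, so $\rho(\cdot,0)\equiv0$.
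\end{proof}

\begin{prop}\label{prop:ex1}
Let $C=\{y=x+x^2\}$ and $(k,l)=(2,3)$. Then $H$ has no support curve at $0$.
\end{prop}

\begin{proof}
Here $S$ is the union of the parabolas \eqref{eq:parabolas}. Letting $t\to\infty$ shows that $\{x=0\}\subset H$. Let $(x(s),y(s))$ be a curve through $0$ with $x\not\equiv0$. After replacing $s$ by $s^2$, the roots of
\[
t^2-\frac{y(s)}{x(s)}\,t+x(s)=0
\]
are meromorphic in $s$. Their product is $x(s)$, so one of them is nonconstant and vanishes at $s=0$. It takes nonzero real values at arbitrarily small $s\ne0$, and the corresponding points of the curve lie in $S$.
\end{proof}

\begin{remark}\label{rem:gap}
The proofs of \cite[Proposition 3.2]{LM} and \cite[Theorem 1(iii)]{SS19} use that the Segre varieties of the points of $H\setminus\{0\}$ sweep out a set of dimension $3$. This overlooks components of Segre varieties that are not leaves. In the example, a point $q\in S$ lies on one parabola with real parameter and on a second with parameter $t'$, which can be any nonzero complex number. Then $\Sigma_q$ contains the parabola with parameter $\overline{t'}$, and these parabolas fill an open set.
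\end{remark}

\begin{prop}\label{prop:ex2}
Let $C=\{y^2=x^2(1+x)(1-2x)\}$ and $(k,l)=(1,2)$. Then $H$ is curve-supported at $0$, but not from two sides.
\end{prop}

\begin{proof}
We have $t\cdot C=\{y^2=x^2(t+x)(t-2x)\}$, and again $\{x=0\}\subset H$. For $x\ne0$ put $\lambda=y/x$. Solving for $t$ gives
\[
t_\pm=x/2\pm\sqrt{\lambda^2+9x^2/4}.
\]
The product of the four differences $t_\pm-\overline{t_\pm}$, $t_\pm-\overline{t_\mp}$, multiplied by a power of $|x|^2$, is a polynomial vanishing on $S$. So at a point of $H$ with $x\ne0$, either a root is real or $t_+=\overline{t_-}$. In the latter case $x$ and $\lambda^2$ are real. It follows that the line $\lambda=1+i$ is a support curve.

Take any support curve, parametrized so that $t_\pm$ are meromorphic in $s$. If $\lambda(s)$ had a pole or a real value at $s=0$, so would both roots. One root is nonconstant, as $t_++t_-=x$, and it would take nonzero real values at arbitrarily small $s\neq0$. Hence $\lambda(0)\in\C\setminus\R$.

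Let $U$ be a small open neighborhood of $0$, and let $\Omega\subset U$ be the open set where $x\ne0$ and neither root is real. The set $H\cap\Omega$ has dimension at most $2$, so it disconnects no component of $\Omega$. It thus suffices to show that all support curves enter the same component of $\Omega$.

If $Q$ is a closed disc in the open upper or lower half-plane, the connected set $\{0<|x|<\delta,\ \lambda\in Q\}$ lies in $\Omega$ for small $\delta$. So each support curve is joined in $\Omega$ to one of the points $(x,\lambda)=(i\epsilon,\pm i)$, for all small $\epsilon>0$. These two points are joined by the segment $x=i\epsilon$, $\lambda=ir$, $-1\le r\le1$. The segment lies in $\Omega$, since on it $t_\pm=i\bigl(\epsilon/2\pm\sqrt{r^2+9\epsilon^2/4}\bigr)\notin\R$.
\end{proof}

\section{Families of Leaves}\label{s:leaves}

\begin{defn}
A \emph{leaf family} for $H$ at $q$ is a holomorphic germ $F(z,t)$ at $(q,0)\in\C^n\times\C$, with $F(q,0)=0$ and $F(\cdot,0)\not\equiv0$, such that $X_t=\{z:F(z,t)=0\}$ lies in $M$ for real $t$. We write $X=\{F=0\}$.
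\end{defn}

If $F$ and $F_t$ have no common factor, then in a small representative
\begin{equation}\label{eq:simple}
\text{for $t\ne0$, the function $F_t(\cdot,t)$ vanishes on no nonempty open subset of $X_t$.}
\end{equation}
Indeed, $X\cap\{F_t=0\}$ has dimension at most $n-1$, and we may assume that all its irreducible components contain $(q,0)$. If $t$ is constant on one of them, the constant is $0$.

Parametrizing Segre varieties along a curve is an idea of Shafikov and Sukhov \cite{SS15}. We need to single out a factor that contains only leaves.

\begin{lemma}\label{lem:family}
Let $H$ be irreducible, and let $N$ be a relatively open semianalytic subset of $H^\circ$ with $0\in\overline N$. There is an irreducible leaf family $F$ at $0$, not dividing $F_t$, such that near the origin
\begin{equation}\label{eq:polar}
F(z,t)=\bar F(w,t)=0\quad\Longrightarrow\quad\rho(z,w)=0.
\end{equation}
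Moreover, there is an arc $\gamma$ with $\gamma(0)=0$ and $\gamma(t)\in N\cap X_t$ for small $t>0$.
\end{lemma}

\begin{proof}
We first find a real-analytic arc in $N$ transverse to the leaves. Curve selection gives $\gamma_0$ with $\gamma_0(0)=0$ and $\gamma_0(t)\in N$ for $t>0$. Let $\phi_s$ be the flow of $V=i\nabla\rho$; it preserves $H$. Let $\theta=\langle V,\cdot\rangle$ be the dual real $1$-form, whose kernel on $H^\circ$ is the complex tangent space. Put $\psi(t,s)=\phi_s(\gamma_0(t))$ and $\psi^*\theta=a\,dt+b\,ds$. Then $b(t,0)=|V(\gamma_0(t))|^2=b_kt^k+\cdots$ with $b_k\ne0$.

If $a(t,0)\not\equiv0$, let $\gamma=\gamma_0$. Otherwise write $a=sa_1$ and let $\gamma(t)=\psi(t,t^L)$ with $L$ large. By the \L ojasiewicz inequality, $\gamma(t)\in N$ for small $t>0$. Also
\[
\theta(\gamma')=t^{L-1}\bigl(t\,a_1(t,t^L)+L\,b(t,t^L)\bigr).
\]
For $L>k$ the coefficient of $t^k$ in the bracket is $c+Lb_k$, with $c$ independent of $L$. So in both cases $\theta(\gamma')\not\equiv0$.

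Extend $\gamma$ holomorphically and put $G(z,t)=\rho(z,\bar\gamma(t))$. Then $G$ vanishes on the graph of $\gamma$, and there $G_t=-G_z\cdot\gamma'\ne0$ for small $t\ne0$. Thus exactly one irreducible factor $F$ of $G$ vanishes on the graph, and $F_t\neq0$, $F_z\neq0$ there for $t\ne0$. In particular $F$ does not divide $F_t$, and $F(\cdot,0)\not\equiv0$. Fix an irreducible representative of $X$.

For small $t_1>0$, apply \eqref{eq:cartan} at $\gamma(t_1)$. The function $\tau=T\circ\gamma$ satisfies $\bar\tau=\tau$. Locally, the equations $F=0$ and $\bar F=0$ read $T(z)=\tau(t)$ and $\bar T(w)=\tau(t)$. Hence \eqref{eq:polar} holds near $(\gamma(t_1),\bar\gamma(t_1),t_1)$. We propagate it first in $z$ and then in $w$.

Let $D$ be any composition of the vector fields $\bar F_{w_j}\partial_{w_l}-\bar F_{w_l}\partial_{w_j}$. The function $(D\rho)(z,\bar\gamma(t),t)$ vanishes on an open subset of $X$, and hence on $X$. For $t\ne0$ these fields span the tangent space of $\{\bar F(\cdot,t)=0\}$ at $\bar\gamma(t)$. Therefore
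\begin{equation}\label{eq:half}
(z,t)\in X,\ t\ne0\quad\Longrightarrow\quad\rho(z,\cdot)=0\text{ on }\{\bar F(\cdot,t)=0\}\text{ near }\bar\gamma(t).
\end{equation}

Suppose \eqref{eq:polar} fails. Each component of $Y=\{F(z,t)=\bar F(w,t)=0\}$ has dimension at least $2n-1$, while $Y\cap\{t=0\}$ has dimension $2n-2$. So $Y$ contains a holomorphic curve $(\alpha(s),\beta(s),s^m)$ through the origin with $\rho(\alpha,\beta)\not\equiv0$. Consider the germ $X'=\{(w,s):\bar F(w,s^m)=0\}$. The $m$th roots of unity, acting on $s$, permute its components transitively, because $\bar F$ is irreducible. They preserve the curve $(\bar\gamma(s^m),s)$, which lies in just one component, as $X'$ is smooth along it for $s\ne0$. So $X'$ is irreducible. By \eqref{eq:half}, $\rho(\alpha(s),w)$ vanishes on $X'$ near the points of this curve with $s\neq0$, and hence on all of $X'$. Taking $w=\beta(s)$ gives a contradiction.

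For real $t$, \eqref{eq:polar} with $w=\bar z$ gives $X_t\subset H$. If $z\in X_t$ and $F_t(z,t)\ne0$, then $F$ has a nonconstant holomorphic root $T$ near $z$, and $z\in\{\Im T=0\}\subset H$. Thus $z\in M$. By \eqref{eq:simple}, $X_t\subset M$ for real $t\ne0$, and by Hurwitz's theorem also for $t=0$.
\end{proof}

\begin{lemma}\label{lem:res}
In Lemma~\ref{lem:family}, $H$ is Segre-degenerate if and only if $F(0,t)\equiv0$. Otherwise we may take $F$ to be a Weierstrass polynomial in $t$, with roots $t_1(z),\dots,t_d(z)$. The resultant $R(z,w)$ of $F(z,\cdot)$ and $\bar F(w,\cdot)$ is then a unit times a positive power of $\rho(z,w)$, and
\begin{equation}\label{eq:res}
R(z,\bar z)=\prod_{j,k}\bigl(t_j(z)-\overline{t_k(z)}\bigr),\qquad R(z,0)=\prod_jt_j(z)^d=\pm F(z,0)^d.
\end{equation}
\end{lemma}

\begin{proof}
If $F(0,t)\equiv0$, then by \eqref{eq:polar} the function $\rho(\cdot,0)$ vanishes on the projection of $X$ to $\C^n$. This projection has interior points, since $F_t\not\equiv0$ on $X$. Otherwise Weierstrass preparation applies. Then $R(0,0)=0$, and $R=0$ implies $\rho=0$. As $\rho$ is irreducible, $R$ is a unit times a power of $\rho$. By \eqref{eq:res}, $\rho(\cdot,0)\not\equiv0$.
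\end{proof}

The first local model describes degenerate points.

\begin{lemma}\label{lem:degen}
If $H$ is Segre-degenerate at $0$, there is a holomorphic map $\Phi(t,u)$, defined near the origin of $\C\times\C^{n-1}$, with $\Phi(t,0)\equiv0$, $\det D\Phi\not\equiv0$, and $\Phi(t,u)\in M$ for real $t$.
\end{lemma}

\begin{proof}
Some component of $H$ is Segre-degenerate, and its family $F$ has $F(0,t)\equiv0$. Let $(\Phi,t)\colon\tilde X\to X$ be a resolution. The function $t$ maps $\Phi^{-1}(0)$ onto a neighborhood of $0\in\C$. The set $\Phi^{-1}(0)$ is a countable union of complex manifolds, and on each of them $t$ has countably many critical values. So near some real value $t_0$, the map $t$ has a holomorphic section with values in $\Phi^{-1}(0)$. Choose coordinates $(t,u)$ on $\tilde X$ in which the section is $u=0$, and translate $t_0$ to $0$. We have $\det D\Phi\not\equiv0$ because $F_t\ne0$ on a dense subset of $X$.
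\end{proof}

These properties persist after a small real translation of $t$. The second model is alternative (B) below. For a Weierstrass polynomial $F$ of degree $d$, put
\[
\sR=\Bigl\{(z,t_1,\dots,t_d):F(z,t)\equiv\prod_j(t-t_j)\Bigr\}\subset\C^{n+d}.
\]

\begin{lemma}\label{lem:AB}
Let $F$ be a Weierstrass polynomial in $t$ with $h=F(\cdot,0)\not\equiv0$. One of the following holds.
\begin{enumerate}[\upshape(A)]
\item There are positive integers $m,b_j$ and constants $c_j\ne0$ such that the roots at each $z$ can be numbered to satisfy $t_j^m=(c_j+o(1))\,h(z)^{b_j}$ as $z\to0$.
\item There is a holomorphic germ $\Phi\colon(\C^n,0)\to(\C^n,0)$, with $\det D\Phi\ne0$ off the coordinate hyperplanes, such that
\[
F(\Phi(w),t)=\prod_j\bigl(t-u_j(w)w^{\alpha_j}\bigr).
\]
Here the $u_j$ are units, $u_1=u_2=1$, and the multi-indices $\alpha_1,\alpha_2$ are linearly independent.
\end{enumerate}
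\end{lemma}

\begin{proof}
Resolve an $n$-dimensional irreducible component of the germ of $\sR$ at the origin. This gives a manifold $Y$ and a proper map $\pi$ of $Y$ onto a neighborhood of $0\in\C^n$, such that the $t_j$ are holomorphic on $Y$ and $(h\circ\pi)\det D\pi$ has normal crossings. The compact analytic set $Z=\pi^{-1}(0)$ is connected by Zariski's main theorem. Since $\prod t_j=\pm h\circ\pi$, at each point of $Z$ we have $t_j=u_jw^{\alpha_j}$ in local coordinates, with $\alpha_j\ne0$.

Suppose that at some point two exponents, say $\alpha_1$ and $\alpha_2$, are independent. Solve $\alpha_j\cdot\varphi=\log u_j$, $j=1,2$, for a holomorphic vector $\varphi$, and use $w_ke^{\varphi_k}$ as new coordinates. This gives (B).

Otherwise, near each point of $Z$, $|t_j|$ is comparable to $|h\circ\pi|^{a_j}$ for a unique rational $a_j>0$. Since $a_j$ is locally constant on $Z$, it is constant, say $a_j=b_j/m$. Then $t_j^m/(h\circ\pi)^{b_j}$ is holomorphic and zero-free near $Z$, so it equals a constant $c_j\neq0$ on $Z$. As $\pi$ is proper and onto, (A) follows.
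\end{proof}

The two alternatives can be read off from $\rho$.

\begin{prop}\label{prop:dom}
Let $H$ be Segre-nondegenerate at $0$. For each component $H_i$ let $F_i$ be a Weierstrass polynomial as in Lemma~\ref{lem:res}, and let $F=\prod F_i$ and $h=F(\cdot,0)$. If $F$ satisfies \textup{(A)}, then $H$ is Segre-dominated and $\Re h^L\ge0$ on $H$ near $0$ for some integer $L\ge1$. If $F$ satisfies \textup{(B)}, then $H$ is not Segre-dominated.
\end{prop}

\begin{proof}
Let $d_i$ and $R_i$ be the degree and resultant belonging to $F_i$. In the definition of Segre-domination we may replace $\rho_i$ by $R_i$.

Assume (A). For small $z$ with $h(z)\ne0$, the roots of $F_i$ with exponent $b_j=b$ are those in the annulus $|h|^{b+1/2}<|t|^m<|h|^{b-1/2}$, and no root lies on its boundary. Their symmetric functions are bounded and holomorphic, so they extend across $h=0$ and define a factor of $F_i$. As $F_i$ is irreducible, all its roots have the same exponent $b$. By \eqref{eq:res}, $|R_i(z,0)|$ is comparable to $|h|^{d_i^2b/m}$, and $|R_i(z,\bar z)|\le C|h|^{d_i^2b/m}$. So $H$ is Segre-dominated.

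If $z\in H_i$ and $h(z)\ne0$, then $t_j=\bar t_k$ for some roots $t_j,t_k$ of $F_i$. Hence $(h/|h|)^{2b}=\bar c_k/c_j+o(1)$. Thus $h/|h|$ has only finitely many cluster values $\omega$ as $z\to0$ in $H$. Dirichlet's approximation theorem gives $L\geq1$ with $\Re\omega^L>0$ for all of them.

Now assume (B), and suppose $H$ is Segre-dominated. For a vector $\kappa$ of positive integers, consider the curve $z=\Phi(s^{\kappa_1},\dots,s^{\kappa_n})$. On it, the roots of $F_i$ vanish to orders $\nu_j=\kappa\cdot\alpha_j\geq1$. As a series in $s$ and $\bar s$, the difference $t_j-\bar t_k$ has order exactly $\min(\nu_j,\nu_k)$. Domination and \eqref{eq:res} give
\[
\sum_{j,k}\min(\nu_j,\nu_k)\ge d_i\sum_j\nu_j,
\]
where the sums run over the roots of $F_i$. So these $\nu_j$ are all equal. As $\kappa$ is arbitrary, the roots of $F_i$ share one multi-index. The divisors of the $F_i(\cdot,0)$ are proportional, so the multi-indices for different $i$ are proportional too. This contradicts (B).
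\end{proof}

\section{Support Curves in \texorpdfstring{$\C^n$}{Cn}}\label{s:Cn}

One implication of \cite[Theorem 1.1]{LM} holds for every $H$.

\begin{lemma}\label{lem:nosupport}
If $H$ is curve-supported at $0$, then it is Segre-degenerate at $0$.
\end{lemma}

\begin{proof}
If not, $H$ has a leaf family $F$ that is a Weierstrass polynomial. Let $\alpha(s)$ be a curve through $0$. After replacing $s$ by a power, $F(\alpha(s),\cdot)$ has a holomorphic root $t(s)$ with $t(0)=0$. This root is constant or open, so it is real for arbitrarily small $s\ne0$. For such $s$ we have $\alpha(s)\in H$.
\end{proof}

Whether a support curve exists is decided on a single modification. Write $\rho(z,w)=\sum r_\nu(z)w^\nu$, and let $\sI$ be the ideal generated by the $r_\nu$. Its zero set lies in $H$. Let $\sigma$ be any proper modification of a neighborhood of $0$, with smooth source, that is biholomorphic off this zero set and makes $\sI$ locally principal.

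\begin{prop}\label{prop:criterion}
$H$ is curve-supported at $0$ if and only if $\sigma^{-1}(H)$ has dimension less than $2n-1$ at some point of $\sigma^{-1}(0)$.
\end{prop}

\begin{proof}
At such a point, Lemma~\ref{lem:generic} gives a line that meets $\sigma^{-1}(H)$ nowhere else nearby. Its image is a support curve.

Conversely, a support curve lifts to a curve that meets $\sigma^{-1}(H)$ only at a point of $\sigma^{-1}(0)$. Take coordinates $x$ centered there, and a generator $g$ of the pullback of $\sI$. Then $\rho(\sigma(x),w)=g(x)\tilde\rho(x,w)$ with $\tilde\rho(0,\cdot)\not\equiv0$. Suppose $\sigma^{-1}(H)$ has an irreducible component $H'$ of dimension $2n-1$ at $x=0$. Its defining function $\rho'(x,y)$ divides $g(x)\tilde\rho(x,\bar\sigma(y))$ but not $g(x)$, so it divides $\tilde\rho(x,\bar\sigma(y))$. Since $\det D\sigma\not\equiv0$, we get $\rho'(0,\cdot)\not\equiv0$. So $H'$ is Segre-nondegenerate and curve-supported, contrary to Lemma~\ref{lem:nosupport}.
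\end{proof}

\begin{prop}\label{prop:twosided}
If $H$ is Segre-degenerate and non-crossing at $0$, then it is curve-supported from two sides at $0$.
\end{prop}

\begin{proof}
Take $\Phi$ from Lemma~\ref{lem:degen} and write $\rho(\Phi,\overline\Phi)=(\Im t)\,r$. At a generic point of $\{\Im t=0\}$, the map $\Phi$ is locally biholomorphic with value in $H^\circ$, so $r\ne0$ there. After a real translation of $t$, we may thus assume $r\not\equiv0$ on $\{t=0\}$.

We claim that $\{r=0\}$ has dimension at most $2n-2$ near the origin. If not, it contains an irreducible Levi-flat hypervariety $H'$ at the origin. Let $F'(t,u,\tau)$ be a leaf family for $H'$ from Lemma~\ref{lem:family}, with parameter $\tau$ and zero set $X'$. The hypersurface $X'_0$ lies in $H'$, and $\{t=0\}$ does not. So the fiber of $(t,\tau)\colon X'\to\C^2$ over the origin has dimension $n-2$. Near the origin this map is therefore open, with fibers of pure dimension $n-2$.

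Let $Q\subset X'$ be the set where $F'_\tau=0$, or $\det D\Phi=0$, or $F'_u=0$. None of these holds identically on $X'$: the first by Lemma~\ref{lem:family}, the second because the projection of $X'$ to $\C^n$ has interior points, and the third because $\tau$ would locally be a function of $t$. So $\dim Q\le n-1$, and the values whose fibers meet $Q$ in dimension $n-2$ lie in countably many local complex curves. Such curves cover no open subset of $\R^2$. Hence $X'\setminus Q$ has points arbitrarily near the origin at which $t$ and $\tau$ are real. Near such a point, $\tau$ is a holomorphic function of $(t,u)$ with $dt\wedge d\tau\ne0$, and the local biholomorphism $\Phi$ maps both $\{\Im t=0\}$ and $\{\Im\tau=0\}$ into $H$. This gives crossing points arbitrarily near $0$, which proves the claim.

The complement of $\{r=0\}$ in a small ball is thus connected, and $r$ has constant sign on it. Apply Lemma~\ref{lem:generic} to the curves $s\mapsto(t,su)$. For almost every $(t,u)$ we get $r(t,su)\ne0$ for small $s\ne0$. Choose one such pair with $\Im t>0$ and one with $\Im t<0$. The two curves $s\mapsto\Phi(t,su)$ pass through $0$. Away from $0$, the function $\rho$ is positive on one and negative on the other.
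\end{proof}

\section{Attached Discs and Hulls}\label{s:discs}

In place of translating a support curve, we construct one attached disc centered at $0$ and show that its center can be moved freely. Deforming discs by the implicit function theorem goes back to the methods of Bishop \cite{Bi} and Tumanov \cite{Tu}.

\begin{lemma}\label{lem:deform}
Let $\Phi\colon\Omega\to\C^n$ and $f_1,\dots,f_k\colon\Omega\to\C$ be holomorphic on an open set $\Omega\subset\C^n$, with $\Phi(\{\Im f_j=0\})\subset M$. Let $w\colon\overline\D\to\Omega$ be a smooth disc with $\Phi(w(0))=0$ and $\det D\Phi\ne0$ on $w(\partial\D)$. Suppose $f_j\circ w$ is real on $J_j$, where the $J_j$ are closed arcs, or the whole circle, and cover $\partial\D$. Suppose that
\[
\Lambda\colon\sA^n\to\prod_jC^{1/2}(J_j,\R),\qquad
\Lambda W=\Bigl(\Im\bigl[df_j(w)\,D\Phi(w)^{-1}\,\zeta W\bigr]\Bigr)_j,
\]
has a bounded real-linear right inverse $P$. Then for $v$ near $0$ there is a real-analytic family of discs $A_v$ attached to $M$ with $A_v(0)=v$ and $A_0=\Phi\circ w$.
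\end{lemma}

\begin{proof}
For $|\zeta|=1$ let $\Phi_\zeta^{-1}$ be the local inverse of $\Phi$ at $w(\zeta)$, and put
\[
T_j(\zeta,x)=f_j\bigl(\Phi_\zeta^{-1}(A_0(\zeta)+x)\bigr).
\]
This function is smooth, and holomorphic in $x$ in a fixed polydisc. Its Taylor coefficients in $x$ satisfy Cauchy estimates in $C^1(\partial\D)$. Substituting a small $C^{1/2}$ function for $x$ is therefore an analytic operation. So the map
\[
\Psi(v,\varphi)=\bigl(\Im T_j(\zeta,v+\zeta P\varphi)|_{J_j}\bigr)_j
\]
is real-analytic near $(0,0)$, with $\Psi(0,0)=0$ and $D_\varphi\Psi(0,0)=\Lambda P=\mathrm{id}$. The implicit function theorem gives a real-analytic $\varphi(v)$ with $\varphi(0)=0$ and $\Psi(v,\varphi(v))=0$. Put $A_v=A_0+v+\zeta P\varphi(v)$.
\end{proof}

\begin{prop}\label{prop:disc1}
If $H$ is Segre-degenerate at $0$, then it is disc-filled at $0$.
\end{prop}

\begin{proof}
Take $\Phi$ from Lemma~\ref{lem:degen}. After a real translation of $t$, we have $\det D\Phi(0,\cdot)\not\equiv0$. Choose an arbitrarily small $u_0$ with $\det D\Phi(0,\zeta u_0)\ne0$ for $|\zeta|=1$. We apply Lemma~\ref{lem:deform} with $w(\zeta)=(0,\zeta u_0)$, $f_1=t$, and $J_1=\partial\D$.

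Since $\Phi(t,0)\equiv0$, the vector $\Phi_t(w(\zeta))$ vanishes at $\zeta=0$. So $P\varphi=(\sS\varphi)\,\zeta^{-1}\Phi_t(w)$ belongs to $\sA^n$, and $\Lambda P\varphi=\Im\sS\varphi=\varphi$. The discs $\Phi(\delta w)$, $0\le\delta\le1$, join $A_0$ to the constant disc.
\end{proof}

The next proposition extends the treatment of Brunella's example in \cite{SS19}, where that hypersurface is pulled back to two real hyperplanes. Our map need not be finite or open.

\begin{prop}\label{prop:disc2}
Let $\Phi\colon(\C^n,0)\to(\C^n,0)$ be holomorphic, with $\det D\Phi\ne0$ off the coordinate hyperplanes. Let $\alpha_1,\alpha_2$ be linearly independent multi-indices, and suppose $\Phi(w)\in M$ whenever $w^{\alpha_1}$ or $w^{\alpha_2}$ is real. Then $H$ is disc-filled at $0$ and has crossing points arbitrarily near $0$.
\end{prop}

\begin{proof}
If all coordinates of $w$ are small and positive, then $\Phi(w)$ is a crossing point.

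Let $J_1,J_2$ be the closed upper and lower half-circles, and let $f_j=w^{\alpha_j}$. Choose smooth real functions $\theta_j$ on $\partial\D$ with $\zeta=e^{i\theta_j(\zeta)}$ on $J_j$. Let $\Gamma\colon\R^2\to\R^n$ be a linear right inverse of the matrix with rows $\alpha_1,\alpha_2$. For small $\epsilon>0$ put
\[
\ell=\sS\,\Gamma\bigl(-|\alpha_1|\theta_1,-|\alpha_2|\theta_2\bigr),\qquad
w(\zeta)=\epsilon\zeta\bigl(e^{\ell_1(\zeta)},\dots,e^{\ell_n(\zeta)}\bigr),
\]
where $\sS$ acts on each component and $|\alpha_j|$ is the sum of the entries of $\alpha_j$. The disc $w$ is smooth, its boundary avoids the coordinate hyperplanes, and $w^{\alpha_j}=(\epsilon\zeta)^{|\alpha_j|}e^{\alpha_j\cdot\ell}$ is positive on $J_j$.

For $g\in\sA^n$, the vector $W=\zeta^{-1}D\Phi(w)(w_1g_1,\dots,w_ng_n)$ lies in $\sA^n$, and
\[
\Lambda W=\bigl(w^{\alpha_j}\,(\alpha_j\cdot\Im g)|_{J_j}\bigr)_{j=1,2}.
\]
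Given $(\varphi_1,\varphi_2)$, extend $\varphi_j/w^{\alpha_j}$ from $J_j$ to a function $\psi_j$ on $\partial\D$ by the reflection $\zeta\mapsto\bar\zeta$, and take $g=\sS\,\Gamma(\psi_1,\psi_2)$. This defines a bounded right inverse of $\Lambda$, so Lemma~\ref{lem:deform} applies. The discs $\Phi(\delta w)$, $0\le\delta\le1$, again give the required path.
\end{proof}

\begin{cor}\label{cor:cross}
$H$ is disc-filled at each of its crossing points.
\end{cor}

\begin{proof}
Complete $T_1,T_2$ to a coordinate system and let $\Phi$ be its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
$(1)\Rightarrow(2)$. If $H$ is Segre-degenerate, use Proposition~\ref{prop:disc1}. Otherwise the leaf family $F$ of Proposition~\ref{prop:dom} does not satisfy (A). So it satisfies (B), and Proposition~\ref{prop:disc2} applies.

$(2)\Rightarrow(3)$. Choose $U$ with $M\cap U\subset K$, and take the discs $A_v$, $v\in B$. Let $f$ be holomorphic on an open set $\Omega\supset K$. The function
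\[
I(A)=\frac1{2\pi}\int_0^{2\pi}f\bigl(A(e^{i\theta})\bigr)\,d\theta
\]
is holomorphic on the open subset of $\sA^n$ of discs attached to $\Omega$. On the smaller open set where also $A(0)\in\Omega$, the function $I(A)-f(A(0))$ is holomorphic. It vanishes near the zero disc, and hence on the connected component of that disc. This component contains $A_0$, and so it contains $A_v$ for small $v$. Thus $v\mapsto I(A_v)$ is real-analytic on $B$ and equals $f$ near $0$. It is therefore holomorphic on $B$.

$(3)\Rightarrow(4)\Rightarrow(5)$. If a polynomial $P$ has no zero on $K$, then $1/P$ extends to $B$, so $P$ has no zero in $B$. Hence $B$ lies in the rational hull, which lies in $\hat K$.

$(5)\Rightarrow(6)$. Take $K=E\cap\overline{B'}$ for a small ball $B'$ about $0$. The function $e^{-g}$ is a uniform limit of polynomials on $\overline{B'}$, so $|e^{-g}|\le1$ on $\hat K$. Equality holds at the interior point $0$, so $g$ is constant.

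$(6)\Rightarrow(1)$. If $H$ is Segre-dominated, it is Segre-nondegenerate, and $F$ in Proposition~\ref{prop:dom} does not satisfy (B). So (A) holds, and $g=h^L$ violates (6).
\end{proof}

\section{Polynomial Convexity}\label{s:convex}

In the next two lemmas, $H$ is Segre-nondegenerate at $0$.

\begin{lemma}\label{lem:exact}
There is a Weierstrass polynomial $F$ without multiple factors such that, near $0$, we have $\{F(\cdot,0)=0\}=\Sigma_0$, and $z\in M$ if and only if $F(z,\cdot)$ has a real root.
\end{lemma}

\begin{proof}
There are finitely many semianalytic sets $N$ whose intersections with any small ball about $0$ are the connected components of $H^\circ\setminus\Sigma_0$ in that ball. Each $N$ is open in one $H_i$, and their union is dense in $M$. Apply Lemmas~\ref{lem:family} and~\ref{lem:res} to each $N$, and let $F$ be the product of the distinct polynomials obtained. By \eqref{eq:res}, $\{F(\cdot,0)=0\}=\Sigma_0$. The set $M'$ where $F$ has a real root is closed, lies in $M$, and meets every $N$. It suffices to show that $M'\cap N$ is open in $N$.

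Let $q\in N$ and $F(q,\tau)=0$ with $\tau$ real; then $\tau\ne0$. Take a coordinate polydisc centered at $q$ in which $H=\{\Im z_1=0\}$. The hypersurface $X_\tau\subset H$ contains the plaque $\{z_1=0\}$. By \eqref{eq:simple}, $\tau$ is a simple root at some point $q'$ of this plaque. Let $T$ be the corresponding holomorphic root near $q'$. The set $\{\Im T=0\}$ has dimension $2n-1$ and lies in $H$, so $T$ is real on $H$ near $q'$. In particular, for small real $c$, it equals a real constant $\tau_c$ on an open part of the plaque $\{z_1=c\}$. Then $F(\cdot,\tau_c)$ vanishes on that whole plaque, and these plaques cover a neighborhood of $q$ in $N$.
\end{proof}

Let $\tilde M$ be the preimage of $M$ in the space $\sR$ of this $F$, and let $S_j\subset\tilde M$ be the set where $t_j\in\R\setminus\{0\}$.

\begin{lemma}\label{lem:open}
Suppose $H$ is also non-crossing at $0$. Then, near the origin, each $S_j$ is open in $\tilde M$, and $t_1=\dots=t_d=0$ on $\tilde M\setminus\bigcup S_j$.
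\end{lemma}

\begin{proof}
By Proposition~\ref{prop:disc2}, any leaf family that is a Weierstrass polynomial, at any point near $0$, satisfies (A). So its roots vanish simultaneously. Applied to $F$, this proves the last assertion and shows that $S_j$ lies over $M\setminus\Sigma_0$.

Let $q\in M\setminus\Sigma_0$, and let $\tau_1,\dots,\tau_l$ be the distinct real roots of $F(q,\cdot)$. Let $G_i$ be the Weierstrass polynomial of $F(z,\tau_i+t)$ at $(q,0)$. Then $\prod G_i$ is a leaf family at $q$, so its roots vanish simultaneously. If some $G_i$ had degree at least $2$, then $F_t(\cdot,\tau_i)$ would vanish on $X_{\tau_i}$ near $q$, contrary to \eqref{eq:simple}. We conclude:
\begin{itemize}
\item[($*$)] The real roots at $q$ are simple, and the corresponding holomorphic roots all have the same germ of level set at $q$.
\end{itemize}

Suppose that $S_j$ fails to be open at points arbitrarily near the origin. Then for some $k$, the semianalytic set $S_j\cap\overline{S_k\setminus S_j}$ contains a real-analytic arc $y(s)$, $s>0$, tending to the origin. Along it, $t_j(s)$ and $t_k(s)$ are real, nonzero, and tend to $0$. Choose $s_0$ at which both have nonzero derivative. By ($*$), near $y(s_0)$ we have $t_j=T(z)$ and $t_k=T'(z)$ with $T,T'$ holomorphic, and $dT\ne0$ by the choice of $s_0$. Also by ($*$), $T'=t_k(s)$ on the level set $\{T=t_j(s)\}$ for $s$ near $s_0$. Let $\varphi$ be the real-analytic local diffeomorphism of $\R$ with $\varphi(t_j(s))=t_k(s)$, extended holomorphically. Then $T'=\varphi\circ T$ on $\{\Im T=0\}$, and hence identically. So $S_j=S_k$ near $y(s_0)$, a contradiction.
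\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose $H$ is Segre-degenerate at $0$ or has crossing points arbitrarily near $0$. By Proposition~\ref{prop:disc1} or Corollary~\ref{cor:cross}, every neighborhood of $0$ contains a point at which $H$ is disc-filled. The argument for $(2)\Rightarrow(4)$ above shows that the rational hulls have interior points.

Now let $H$ be Segre-nondegenerate and non-crossing. Let $K=M\cap\overline B$, where $B$ is so small that both lemmas apply and $|t_j|\le1$. Let $K_0\subset\sR$ be the preimage of $K$, and suppose $z_0\in\hat K\setminus K$. Then $z_0\in\overline B$, and no root at $z_0$ is real.

Some point $y_0\in\sR$ over $z_0$ lies in $\hat K_0$. Otherwise there is a polynomial $P$ with $|P|<1$ on $K_0$ and $|P|>1$ on the finite fiber over $z_0$. The product of $P(z,t_1,\dots,t_d)$ over all orderings of the roots is holomorphic near $\overline B$. Its modulus is less than $1$ on $K$ and greater than $1$ at $z_0$, which is impossible.

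Put $K_j=K_{j-1}\setminus S_j$ for $1\le j\le d$. These sets are compact by Lemma~\ref{lem:open}. We show by induction that $y_0\in\hat K_j$, using the argument of Kallin's lemma \cite{Ka}. Let $Y\subset\C$ be the polynomial hull of $t_j(K_j)$. The set $t_j(K_j)$ meets $\R$ exactly at $0$, and hence so does $Y$. Therefore $Y\cup[-1,1]$ has connected complement. It contains $t_j(K_{j-1})$, so it contains $t_j(y_0)$, and thus $t_j(y_0)\in Y\setminus\{0\}$. By Mergelyan's theorem, the function $\chi$ equal to the identity on $Y$ and to $0$ on $[-1,1]$ is a uniform limit of polynomials. For each polynomial $P$ and each $m\geq1$ we get
\[
|t_j(y_0)|\,|P(y_0)|^m\le\max_{K_{j-1}}|\chi(t_j)P^m|\le\max_{K_j}|P|^m.
\]
Taking $m$th roots and letting $m\to\infty$ gives $y_0\in\hat K_j$.

By Lemma~\ref{lem:open}, $t_1=0$ on $K_d$. Hence $t_1(y_0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
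For any $H$, the implication $(3)\Rightarrow(2)$ is trivial, $(2)\Rightarrow(1)$ is Lemma~\ref{lem:nosupport}, and $(1)\Rightarrow(4)$ follows from Theorem~\ref{thm:convex}. For non-crossing $H$, that theorem gives $(4)\Rightarrow(1)$, and Proposition~\ref{prop:twosided} gives $(1)\Rightarrow(3)$. The counterexamples are Propositions~\ref{prop:ex1} and~\ref{prop:ex2}.
\end{proof}

\begin{remark}
There is a case between convexity and a full neighborhood. The hypervariety $\Im x\cdot\Im(x+xy)=0$ in $\C^2$ is Segre-dominated at $0$, and every small real point with $x\ne0$ is a crossing point. Its small compact neighborhoods of $0$ have hulls with interior points, but these hulls are not neighborhoods of $0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM88} E. Bierstone and P. D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{BM97} E. Bierstone and P. D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

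\bibitem{Bi} E. Bishop, \emph{Differentiable manifolds in complex Euclidean space}, Duke Math. J. \textbf{32} (1965), 1--21.

\bibitem{Br} M. Brunella, \emph{Singular Levi-flat hypersurfaces and codimension one foliations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 661--672.

\bibitem{BG} D. Burns and X. Gong, \emph{Singular Levi-flat real analytic hypersurfaces}, Amer. J. Math. \textbf{121} (1999), 23--53.

\bibitem{CLN} D. Cerveau and A. Lins Neto, \emph{Local Levi-flat hypersurfaces invariants by a codimension one holomorphic foliation}, Amer. J. Math. \textbf{133} (2011), 677--716.

\bibitem{Ka} E. Kallin, \emph{Polynomial convexity: the three spheres problem}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 301--304.

\bibitem{LM} J. Lebl and L. Mernik, \emph{On Segre-degenerate Levi-flat hypervarieties}, arXiv:2306.07259.

\bibitem{PSS} S. Pinchuk, R. Shafikov, and A. Sukhov, \emph{Dicritical singularities and laminar currents on Levi-flat hypersurfaces}, Izv. Math. \textbf{81} (2017), 1030--1043.

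\bibitem{SS15} R. Shafikov and A. Sukhov, \emph{Germs of singular Levi-flat hypersurfaces and holomorphic foliations}, Comment. Math. Helv. \textbf{90} (2015), 479--502.

\bibitem{SS19} R. Shafikov and A. Sukhov, \emph{On local hulls of Levi-flat hypersurfaces}, arXiv:1912.01040.

\bibitem{St} E. L. Stout, \emph{Polynomial convexity}, Progress in Mathematics 261, Birkh\"auser, 2007.

\bibitem{Tu} A. E. Tumanov, \emph{Extension of CR functions into a wedge from a manifold of finite type}, Mat. Sb. \textbf{136} (1988), 128--139.

\end{thebibliography}

\end{document}
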